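\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\defn}{\doteqdot}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}

\begin{document}

\title[Bando's theorem for weak solutions]{Bando's theorem for weak solutions to the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By theorems of Bando and Kotschwar, the time slices of a smooth Ricci flow on an open set are real-analytic. We remove the assumption of smoothness. A continuous distributional solution becomes smooth, with real-analytic slices, after a time-independent change of coordinates, provided that its Christoffel symbols lie in $L^p$ for some $p>2$, or that they lie in $L^2$ and the metric is Dini continuous.
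\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be an open subset of a smooth manifold $M^n$. In local coordinates, the Ricci flow reads
\begin{equation}\label{eq:rf}
 \partial_t g_{ij}=-2R_{ij},\qquad
 R_{ij}=\partial_k\Gamma^k_{ij}-\partial_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}.
\end{equation}
Both sides are distributions as soon as $g$ and $g^{-1}$ are locally bounded and the spatial derivatives $\partial g$ are locally square-integrable (cf. \cite{GT}). We call a distributional solution in this class a \emph{weak solution}. Local hypotheses on $U\times(0,T]$ will refer to its compact subsets. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $g$ be a continuous weak solution to the Ricci flow on $U\times(0,T]$. Suppose that $g$ is admissible in the sense of \eqref{eq:adm} below, as is the case if either
\begin{enumerate}
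\item[(a)] $\partial g\in L^p_{\mathrm{loc}}$ for some $p>2$, or
\item[(b)] $g(\cdot,t)$ is Dini continuous, locally uniformly in $t$.
\end{enumerate}
Then $U$ has a real-analytic atlas, independent of $t$, in which $g$ is a smooth solution on $U\times(0,T]$ and every $g(t)$ is real-analytic. The charts of this atlas are locally bi-Lipschitz and of class $W^{2,2}$ relative to the original smooth structure.
\end{theorem}

Admissibility trades the modulus of continuity against the integrability of $\partial g$. For a nondecreasing function $\omega:(0,1]\to[0,1]$, put
\[
 A(\mu)=A_\omega(\mu)\defn\exp\int_{1/\mu}^1\frac{\omega(r)}{r}\,dr,\qquad \mu\geq1 .
\]
Throughout, $f\defn 1+|\partial g|^2$. A family of metrics is \emph{admissible} if each point has a space-time coordinate neighborhood on which, for some such $\omega$,
\begin{equation}\label{eq:adm}
 |g(x,t)-g(y,t)|\leq\omega(|x-y|),\qquad \iint fA(f)^c\,dx\,dt<\infty\quad\text{for all }c>0 .
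\end{equation}
In case (a), we may take $\omega(0+)=0$, so that $A$ grows more slowly than any positive power. In case (b), $A$ is bounded. There are also intermediate cases. For example, if $\omega(r)=o(1/|\log r|)$, it suffices that $f\log^\theta f$ be integrable for some $\theta>0$.

For smooth solutions, the analyticity of $g(t)$ is due to Bando \cite{B} on compact manifolds and to Kotschwar \cite{K2} on arbitrary open sets. For complete solutions of bounded curvature, Kotschwar \cite{K3} also obtained analyticity in time and analytic coordinates common to nearby times; see \cite{Sh} for another approach on closed manifolds. Koch and Lamm \cite{KL} constructed analytic solutions of the Ricci--DeTurck flow from rough initial data. There the gauge is fixed and the solution satisfies scale-invariant estimates. In Theorem \ref{thm:main} no gauge is fixed, and the hypotheses are supercritical: the scale-invariant exponent in (a) is $n+2$. We know of no earlier regularity theorem for distributional solutions of \eqref{eq:rf} in this range. A different notion of weak solution, based on path space, is studied in \cite{HN}. Our proof ends with an application of the estimates of \cite{K2}, so the new content lies in passing from weak to smooth solutions.

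Two consequences are as follows.

\begin{corollary}\label{cor:unique}
If two continuous admissible weak solutions on $M\times(0,T]$, with $M$ closed, agree at one time, then they agree at all times.
\end{corollary}

\begin{corollary}\label{cor:soliton}
Let $g$ be a continuous admissible metric on $U$, for instance one of class $C^0\cap W^{1,p}_{\mathrm{loc}}$ with $p>2$. Suppose that
\[
 \Rc(g)+\Lie_Xg+\lambda g=0
\]
in distributions, where $X\in L^2_{\mathrm{loc}}$ and $\lambda\in\RR$. Then $U$ has a locally bi-Lipschitz atlas in which $g$ and $X$ are real-analytic.
\end{corollary}

Here $(\Lie_Xg)_{ij}=\partial_iX_j+\partial_jX_i-2\Gamma^k_{ij}X_k$. The classical route to such statements is through harmonic coordinates \cite{DK}, \cite{I}; for metrics in $W^{2,q}$ with $q>n/2$, see \cite{ACR}. Distributional lower Ricci bounds for continuous $W^{1,2}$ metrics are treated in \cite{MR}, and Einstein metrics which are assumed smooth off a small set in \cite{AS}.

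Theorem \ref{thm:main} rests on the following local estimate. We write $\delta$ for the Euclidean metric and $B_r$ for the ball of radius $r$ about $0\in\RR^n$.

\begin{theorem}\label{thm:local}
There are positive constants $\ep$ and $c$, depending only on $n$, with the following property. Let $g$ be a family of metrics and $Z$ a family of vector fields on $B_4\times(0,1)$ such that
\[
 \partial_tg=-2\Rc(g)+\Lie_Zg
\]
in distributions. Assume that $|g-\delta|\leq\ep$, that $|g(x,t)-g(y,t)|\leq\omega(|x-y|)$ for $0<|x-y|\leq1$, and that
\[
 \Lambda\defn\int_0^1\!\!\int_{B_4}\bigl(fA(f)^c+|Z|^2\bigr)\,dx\,dt<\infty .
\]
Then, for almost every $t\in(1/2,1)$, there are a smooth metric $\gamma_t$ on $B_{1/2}$ and a $2$-bi-Lipschitz embedding $\varphi_t:B_{1/4}\to B_{1/2}$ of class $W^{2,2}$ such that $g(t)=\varphi_t^*\gamma_t$ almost everywhere and
\begin{equation}\label{eq:local}
 |\gamma_t^{-1}|+|\partial^m\gamma_t|\leq C(n,m,\Lambda)\qquad\text{for all }m\geq0 .
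\end{equation}
\end{theorem}

We do not require $\omega(0+)=0$ here. In particular, on taking $\omega\equiv2\ep$ and decreasing $\ep$, continuity in case (a) can be replaced by a small oscillation, of a size depending on $n$ and $p$.

Boundedness alone is not enough when $n\geq6$. B\"ohm \cite{Bo} found positive Einstein metrics of nonconstant curvature on $S^5$. The Ricci-flat cone over one of them is a metric on $\RR^6$, uniformly equivalent to $\delta$, with $|\partial g|\leq C/|x|$. Thus $\partial g\in L^p_{\mathrm{loc}}$ for $p<6$, and cutting off at radius $\rho$ produces an error $O(\rho^4)$ in the weak form of $\Rc=0$. The cone, and its product with $\RR^{n-6}$, is therefore a stationary weak solution. Its curvature is unbounded near the singular set, so no change of coordinates makes it smooth.

Nor can the charts in Theorem \ref{thm:main} be taken to be $C^1$ when $n\geq3$ (cf. \cite{CH}). For small $x$, let $\varphi(x)$ be the rotation of $x$ in a fixed two-plane through the angle $\log\log(1/|x|)$. Then $\varphi^*\delta$ is flat and belongs to $C^0\cap W^{1,n}$, but $\varphi$, and hence every chart in which this metric is smooth, fails to be differentiable at $0$.

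One case is left undecided. We have neither a proof nor a counterexample for continuous weak solutions which are not admissible, that is, when $\partial g$ is barely square-integrable and the modulus of continuity is also very poor.

The usual approach would be to put $g$ in DeTurck's gauge, but at this regularity it is not clear that the gauge equation is solved by bi-Lipschitz maps. We avoid solving it. Instead, we start a smooth Ricci--DeTurck flow from a mollification of $g(s)$, run it up to a fixed time, and differentiate the result in $s$, as in the nonlinear variation-of-constants formula. Up to a Lie derivative, we obtain the solution of the linearized flow whose initial value is the error made in cutting off and mollifying $g$. This is estimated by duality in Section \ref{sec:linear}. Duality with a conjugate heat equation has been used for the scalar curvature of rough initial metrics in \cite{JSZ}. The use of $|h-\delta|^2$ to absorb quadratic gradient terms of a Ricci--DeTurck flow $h$ comes from the work of Shi \cite{S} and Simon \cite{Si}, and Sobolev estimates related to Lemma \ref{lem:L2} appear in \cite{LS}.

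\section{Proof of the linear estimates}\label{sec:linear}

We work on the torus $\TT=\RR^n/(10\mathbb{Z})^n$, which contains $B_4$. Norms and integrals are Euclidean unless a metric is indicated. The symbol $\ast$ denotes a multilinear expression whose coefficients are universal smooth functions of the metric. Constants $C$ depend only on $n$ and their subscripts, and $\ep=\ep(n)$ will be decreased finitely many times.

Let $h_0$ be a smooth metric on $\TT$ with
\begin{equation}\label{eq:h0}
 |h_0-\delta|\leq\ep,\qquad |h_0(x)-h_0(y)|\leq\omega(\rho)+\rho\quad\text{for }|x-y|\leq\rho\leq1 .
\end{equation}
With $W^k(h)\defn h^{ij}\Gamma^k_{ij}(h)$, the Ricci--DeTurck flow is
\begin{equation}\label{eq:rdt}
 \partial_th=-2\Rc(h)+\Lie_{W(h)}h=h^{ab}\partial_a\partial_bh+\partial h\ast\partial h .
\end{equation}
By \cite{Si} or \cite[Theorem 4.3]{KL}, if $\ep$ is small, the smooth solution with $h(0)=h_0$ exists on $\TT\times[0,1]$ and satisfies
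\begin{equation}\label{eq:KL}
 |h-\delta|\leq C\ep,\qquad |\partial^mh|\leq C_mt^{-m/2}\quad(m\geq1).
\end{equation}
Like any smooth solution of a strictly parabolic system on a closed manifold, it depends smoothly on $h_0$. Put
\[
 P\defn\partial_t-h^{ab}\partial_a\partial_b,\qquad L\defn\partial_a(h^{ab}\partial_b\,\cdot\,).
\]
Both $Ph$ and $(\partial_t-L)h$ have the form $\partial h\ast\partial h$. Hence, for any constant matrix $b$ with $|b-\delta|\leq\ep$,
\begin{equation}\label{eq:eta}
 P|h-b|^2\leq-|\partial h|^2,\qquad(\partial_t-L)|h-b|^2\leq-|\partial h|^2 .
\end{equation}

\begin{lemma}\label{lem:modulus}
We have $|\partial^2h|+|\partial h|^2\leq Ct^{-1}\bigl(\omega(t^{1/4})+t^{1/4}\bigr)$.
\end{lemma}
\begin{proof}
Lift $h$ to $\RR^n$, fix $(x_0,t_0)$, and let $u=h-h_0(x_0)$. By \eqref{eq:h0}, \eqref{eq:eta}, and the maximum principle,
\[
 |u|^2\leq(\omega(\rho)+\rho)^2+\rho^{-2}\bigl(|x-x_0|^2+4nt\bigr)
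\]
for $0<\rho\leq1$. Taking $\rho=t_0^{1/4}$, we get $|u|\leq C(\omega(\rho)+\rho)$ where $|x-x_0|^2\leq t_0$ and $t_0/2\leq t\leq t_0$. On this cylinder, $u$ solves the linear system $Pu=\partial h\ast\partial u$, whose coefficients obey the scale-invariant bounds \eqref{eq:KL}. The claim follows from interior estimates.
\end{proof}

The linearization of \eqref{eq:rdt} about $h$, and its adjoint in $L^2(\TT)$, have the forms
\begin{align}
 \partial_tk&=Lk+\partial(\partial h\ast k)+\partial h\ast\partial k+\partial h\ast\partial h\ast k,\label{eq:lin}\\
 -\partial_tK&=LK+\partial(\partial h\ast K)+\partial h\ast\partial K+\partial h\ast\partial h\ast K .\label{eq:adj}
\end{align}
Since \eqref{eq:rdt} is invariant under translations, $\partial_ah$ and $\partial_th$ solve \eqref{eq:lin}. Further solutions come from vector fields.

\begin{lemma}\label{lem:L2}
Let $X(t)$ be a smooth vector field whose components satisfy $PX=0$. Then $\Lie_Xh$ solves \eqref{eq:lin}. Moreover,
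\[
 \|X(t)\|_{L^2}\leq2\|X(0)\|_{L^2},\qquad\|\partial h(t)\|_{L^2}\leq2\|\partial h_0\|_{L^2}.
\]
\end{lemma}
\begin{proof}
By the transformation law for Christoffel symbols, the variation of $W$ in the direction $\Lie_Xh$ is $[X,W]+V$, where $V=h^{ab}\partial_a\partial_bX$. The variation of the right-hand side of \eqref{eq:rdt} is therefore
\[
 -2\Lie_X\Rc+\Lie_W\Lie_Xh+\Lie_{[X,W]+V}h=\Lie_X\partial_th+\Lie_Vh .
\]
This equals $\partial_t(\Lie_Xh)$, since $V=\partial_tX$.

Next, $u=X$ and $u=\partial_ah$ both solve systems of the form \eqref{eq:lin}. The weight $w=1+\ep^{-1}|h-\delta|^2$ satisfies $1\leq w\leq2$, $|\partial w|\leq C|\partial h|$, and $(\partial_t-L)w\leq-\ep^{-1}|\partial h|^2$. Integration by parts gives
\[
 \frac{d}{dt}\int w|u|^2\leq\int\Bigl(-|\partial u|^2+C|\partial h||\partial u||u|+(C-\ep^{-1})|\partial h|^2|u|^2\Bigr),
\]
and the integrand is nonpositive when $\ep$ is small.
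\end{proof}

The next lemma is the reason for the form of \eqref{eq:adm}. Its proof determines the constant $c=c(n)$ of Theorem \ref{thm:local}. For the rest of this section, $f\geq1$ denotes any function on $\TT$ such that
\begin{equation}\label{eq:f}
 |\partial h_0|^2\leq2f,\qquad\cE\defn\int_\TT fA(f)^c<\infty .
\end{equation}

\begin{lemma}\label{lem:adjoint}
If $K$ is a smooth solution of \eqref{eq:adj} on $[0,\tau]$, with $\tau\leq1$ and $\|K(\tau)\|_{C^1}\leq1$, then
\[
 \int_\TT\bigl(|\partial K(0)|^2+f|K(0)|^2\bigr)\leq C\cE .
\]
\end{lemma}
\begin{proof}
From \eqref{eq:adj},
\begin{equation}\label{eq:Kpt}
 |\partial_tK+h^{ab}\partial_a\partial_bK|\leq C\bigl(|\partial h||\partial K|+(|\partial^2h|+|\partial h|^2)|K|\bigr).
\end{equation}
Thus $(-\partial_t-h^{ab}\partial_a\partial_b)|K|^2\leq C(|\partial^2h|+|\partial h|^2)|K|^2$. By Lemma \ref{lem:modulus} and the maximum principle, there is $c=c(n)$ such that
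\begin{equation}\label{eq:Ksup}
 |K(t)|^2\leq CA(1/t)^c,\qquad0<t\leq\tau .
\end{equation}
This bound may degenerate as $t\to0$, and we bridge the gap with an energy estimate. With double integrals taken over $\TT\times[0,\tau]$, set
\begin{gather*}
 I_0\defn\sup_t\int|\partial K|^2,\qquad I_1\defn\iint|\partial^2h|^2|K|^2,\qquad I_2\defn\iint|\partial h|^4|K|^2,\\
 I_3\defn\iint|\partial h|^2|\partial K|^2,\qquad I_4\defn\iint|\partial^2K|^2,\qquad J\defn\int f|K(0)|^2,
\end{gather*}
and $I\defn I_0+\dots+I_4$. These are all finite, and \eqref{eq:Kpt} gives $\iint|\partial_tK|^2\leq CI$.

Let $\Delta$ be the Euclidean Laplacian. By \eqref{eq:Kpt}, the square of the $L^2$-norm of $\partial_tK+\Delta K$ is at most $C(\ep^2I_4+I_1+I_2+I_3)$. Pairing this expression with $\Delta K$, we obtain
\begin{equation}\label{eq:I04}
 I_0+I_4\leq C(1+I_1+I_2+I_3).
\end{equation}
Writing one factor of $\partial h$ in $I_2$ as $\partial(h-\delta)$ and integrating by parts, we get
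\begin{equation}\label{eq:I2}
 I_2\leq C\ep I_2^{1/2}(I_1+I_3)^{1/2}\leq C\ep I .
\end{equation}
For $I_3$, let $\eta=|h-\delta|^2$, so that $\eta\leq C\ep^2$ and $|\partial\eta|\leq C\ep|\partial h|$. By \eqref{eq:eta},
\begin{align}\label{eq:I3}
\begin{split}
 I_3&\leq\iint(L\eta-\partial_t\eta)|\partial K|^2\\
 &\leq C\ep^2I_0-\iint h^{ab}\partial_a\eta\,\partial_b|\partial K|^2-2\iint\langle\partial_a\eta\,\partial_aK+\eta\Delta K,\partial_tK\rangle\leq C\ep I .
\end{split}
\end{align}
For $I_1$, write $\partial_th=\Delta h+q$, where $|q|\leq C(\ep|\partial^2h|+|\partial h|^2)$. Then
\begin{align*}
 \frac{d}{dt}\int|\partial h|^2|K|^2&\leq-2\int|\partial^2h|^2|K|^2+C\int\Bigl(|\partial^2h||q||K|^2\\
 &\qquad+(|\partial^2h|+|q|)|\partial h||K||\partial K|+|\partial h|^2|K||\partial_tK|\Bigr).
\end{align*}
Integrating in time and using \eqref{eq:f}, \eqref{eq:I2}, and \eqref{eq:I3}, we find
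\[
 I_1\leq J+C\ep I+CI^{1/2}(I_2+I_3)^{1/2}\leq J+C\ep^{1/2}I .
\]
For small $\ep$, these bounds and \eqref{eq:I04} give
\begin{equation}\label{eq:IJ}
 I\leq C(1+J).
\end{equation}

Now let $\theta\in(0,1)$ and $t(x)\defn\min\{\tau,\theta/f(x)\}$. By Cauchy--Schwarz,
\[
 f(x)|K(x,0)|^2\leq2f(x)|K(x,t(x))|^2+2\theta\int_0^\tau|\partial_tK(x,t)|^2\,dt .
\]
Since $A(f/\theta)\leq A(f)/\theta$ and $|K(\tau)|\leq1$, \eqref{eq:Ksup} bounds the first term on the right by $C\theta^{-c}fA(f)^c$. Hence $J\leq C\theta^{-c}\cE+C\theta(1+J)$. Choosing $\theta=\theta(n)$ small, we get $J\leq C\cE$, and \eqref{eq:IJ} then bounds $I_0$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $k$ be the solution of \eqref{eq:lin} with smooth initial value $k(0)=\partial_aF^a+Q$, and put
\[
 \cN\defn\cE^{1/2}\Bigl(\int_\TT|F|^2+f^{-1}|Q|^2\Bigr)^{1/2}.
\]
Then, for $0<t\leq1$ and $m\geq0$,
\begin{equation}\label{eq:smoothing}
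 |\partial^mk|\leq C_mt^{-(n+m+1)/2}\cN\quad\text{on }\TT .
\end{equation}
If $k(0)$ vanishes on $B_2$, then also, for every $l\geq1$,
\begin{equation}\label{eq:offdiag}
 |\partial^mk|\leq C_{m,l}\,t^l\cN\quad\text{on }B_1 .
\end{equation}
\end{proposition}
\begin{proof}
Given a smooth $\zeta$ with $\|\zeta\|_{C^1}\leq1$, solve \eqref{eq:adj} backward from $K(\tau)=\zeta$. By Lemma \ref{lem:adjoint},
\[
 \Bigl|\int\langle k(\tau),\zeta\rangle\Bigr|=\Bigl|\int\langle Q,K(0)\rangle-\langle F^a,\partial_aK(0)\rangle\Bigr|\leq C\cN .
\]
After parabolic rescaling, \eqref{eq:KL} bounds all derivatives of the coefficients of \eqref{eq:lin} on $[t/2,t]$. The fundamental solution $\mathcal{G}(x,y)$ from time $t/2$ to time $t$ therefore satisfies $|\partial_x^m\partial_y^j\mathcal{G}|\leq C_{m,j}t^{-(n+m+j)/2}$; see \cite[Chapter 9]{F}. Taking $\tau=t/2$, and for $\zeta$ a multiple of a row of $\partial_x^m\mathcal{G}(x,\cdot)$, we obtain \eqref{eq:smoothing}.

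Suppose that $k(0)=0$ on $B_2$. By the equation, $k$ vanishes there to infinite order at $t=0$. By \eqref{eq:KL}, $P|k|^2\leq C_1t^{-1}|k|^2$. Thus $v=t^{-C_1}|k|^2$ is continuous on $\overline{B}_2\times[0,1]$, vanishes at $t=0$, and satisfies
\[
 Pv\leq0,\qquad v\leq C\cN^2t^{-N},\qquad N\defn C_1+n+1 .
\]
Let $d=4-|x|^2$ and $\beta=t^ld^{-2(l+N)}$. Then $P\beta\geq t^{-1}\beta\,(l-C_ltd^{-2})$, which is nonnegative where $t\leq\theta d^2$, for $\theta=l/C_l$. Where $t\geq\theta d^2$, we have $\beta\geq\theta^{l+N}t^{-N}$, and so $v\leq C_l\cN^2\beta$. The maximum principle extends this inequality to the region $t<\theta d^2$. Hence $|k|^2\leq C_lt^l\cN^2$ on $B_{3/2}$. Since $l$ is arbitrary, interior estimates give \eqref{eq:offdiag}.
\end{proof}

\section{Proof of the local estimates}

In this section we prove Theorem \ref{thm:local}. We first turn $g$ into a smooth approximate solution on the torus. In divergence form,
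\[
 2\Rc(g)-\Lie_Zg=\partial_aD^a(g,Z)+H(g,Z),
\]
where $D$ is linear in $(\partial g,Z)$, with coefficients depending smoothly on $g$, and $H=\partial g\ast\partial g+\partial g\ast Z$. Fix $\chi\in C_c^\infty(B_4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_3$. On $\TT\times(0,1)$, define
\[
 G\defn\delta+\chi(g-\delta),\qquad\bar Z\defn\chi Z,\qquad e\defn f+|Z|^2,
\]
with $e=f=1$ outside $B_4$. For small $\ep$, each $G(t)$ satisfies \eqref{eq:h0}, and $|\partial G|^2\leq2f$. The equation for $g$ gives
\[
 \partial_tG+2\Rc(G)-\Lie_{\bar Z}G=\partial_aF^a+Q,
\]
where
\[
 F\defn D(G,\bar Z)-\chi D(g,Z),\qquad Q\defn H(G,\bar Z)-\chi H(g,Z)+(\partial_a\chi)D^a(g,Z).
\]
These vanish on $B_3$ and satisfy $|F|^2\leq Ce$ and $|Q|^2\leq Cfe$.

Fix a Lebesgue point $t_1\in(1/2,1)$ of the map $t\mapsto G(t)\in W^{1,2}(\TT)$. Almost every time is such a point. A subscript $r<\min\{1/4,1-t_1\}$ will denote convolution in $x$ and $t$ with a nonnegative product mollifier of radius $r$. For times in $[1/4,t_1]$, the smooth metrics $G_r$ satisfy \eqref{eq:h0} and
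\begin{equation}\label{eq:defect}
 E_r\defn\partial_tG_r+2\Rc(G_r)-\Lie_{\bar Z_r}G_r=(\partial_aF_r^a+Q_r)+(\partial_a\tilde F_r^a+\tilde Q_r),
\end{equation}
where $F_r$ and $Q_r$ vanish on $B_2$, and
\[
 \tilde F_r\defn D(G_r,\bar Z_r)-D(G,\bar Z)_r,\qquad\tilde Q_r\defn H(G_r,\bar Z_r)-H(G,\bar Z)_r .
\]
By Cauchy--Schwarz,
\[
 |\partial G_r|^2\leq2f_r,\qquad|F_r|^2+|\tilde F_r|^2+f_r^{-1}\bigl(|Q_r|^2+|\tilde Q_r|^2\bigr)\leq Ce_r .
\]
As $r\to0$, both $\tilde F_r$ and $\tilde Q_r$ tend to zero almost everywhere, while $e_r\to e$ in $L^1$. By Vitali's theorem, $|\tilde F_r|^2+f_r^{-1}|\tilde Q_r|^2\to0$ in $L^1(\TT\times[1/4,t_1])$.

Extend $A$ by $1$ to $[0,1]$. It is nondecreasing and $A(2\mu)\leq2A(\mu)$, so $\mu A(\mu)^c$ is comparable to the convex function $\int_0^\mu A^c$. Jensen's inequality then gives $\iint f_rA(f_r)^c\leq C\Lambda$. Let $\cN_r(s)$ and $\tilde\cN_r(s)$ be the quantities of Proposition \ref{prop:linear} for the two terms on the right of \eqref{eq:defect} at time $s$, formed with $h_0=G_r(s)$ and the function $f_r(s)$. We have shown that
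\begin{equation}\label{eq:Nbounds}
 \int_{1/4}^{t_1}\cN_r\,ds\leq C\Lambda,\qquad\lim_{r\to0}\int_{1/4}^{t_1}\tilde\cN_r\,ds=0 .
\end{equation}

We now vary the time from which the smooth flow is started. Let $s_0=t_1-\tau$, where $\tau\in(0,1/4]$ will be chosen in terms of $n$ and $\Lambda$. For $s\in[s_0,t_1)$, let $h_s(t)$ solve \eqref{eq:rdt} with $h_s(0)=G_r(s)$, and put
\[
 \Phi_s\defn h_s(t_1-s).
\]
The tensor $\partial_sh_s-\partial_th_s$ solves the linearized equation about $h_s$, and its initial value is
\[
 \partial_sG_r+2\Rc(G_r)-\Lie_{W(G_r)}G_r=E_r+\Lie_{\bar Z_r-W(G_r)}G_r .
\]
Let $k_s$ solve \eqref{eq:lin} with $k_s(0)=E_r(s)$, and let $X_s$ solve $PX_s=0$ with $X_s(0)=\bar Z_r(s)-W(G_r(s))$. By Lemma \ref{lem:L2} and uniqueness for linear parabolic systems,
\[
 \partial_s\Phi_s=\kappa_s+\Lie_{Y_s}\Phi_s,\qquad\kappa_s\defn k_s(t_1-s),\quad Y_s\defn X_s(t_1-s),
\]
and
\begin{equation}\label{eq:Y}
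 \int_{s_0}^{t_1}\|Y_s\|_{L^1}\,ds\leq C(\Lambda\tau)^{1/2}.
\end{equation}
Let $\Theta_s$ be the diffeomorphisms of $\TT$ generated by $-Y_s$, with $\Theta_{s_0}=\id$. Then
\begin{equation}\label{eq:key}
 \partial_s(\Theta_s^*\Phi_s)=\Theta_s^*\kappa_s .
\end{equation}

Choose Lebesgue points $s_j\uparrow t_1$ with $G(s_j)\to G(t_1)$ in $W^{1,2}$. Then choose $r_j$ so small that
\begin{equation}\label{eq:rj}
 G_{r_j}(s_j)\to G(t_1)\ \text{ in }W^{1,2},\qquad\int_{1/4}^{t_1}\tilde\cN_{r_j}\,ds\leq(t_1-s_j)^j .
\end{equation}
From now on $r=r_j$. We apply \eqref{eq:offdiag} to the part of $k_s$ coming from the first term of \eqref{eq:defect}, and \eqref{eq:smoothing} to the rest. In view of \eqref{eq:Nbounds} and \eqref{eq:rj}, for each $m$ and all sufficiently large $j$,
\begin{equation}\label{eq:kappa}
 \int_{s_0}^{s_j}(t_1-s)^{-m/2}\|\kappa_s\|_{C^m(B_1)}\,ds\leq C_m\Lambda\tau .
\end{equation}
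This estimate holds only on $B_1$, so we must check that $\Theta_s$ does not carry $B_{1/2}$ out of that ball.

\begin{lemma}\label{lem:drift}
If $\tau=\tau(n,\Lambda)$ is small and $j$ is large, then, for $s\in[s_0,s_j]$,
\[
 |\Theta_s-\id|\leq\tfrac18,\qquad|D\Theta_s|_{\mathrm{op}}\leq2,\qquad|(D\Theta_s)^{-1}|_{\mathrm{op}}\leq2\qquad\text{on }\overline{B}_{1/2}.
\]
\end{lemma}
\begin{proof}
Consider an interval $[s_0,s_*]\subset[s_0,s_j]$ on which $|\Theta_s-\id|\leq1/4$ on $\overline{B}_{1/2}$. By \eqref{eq:key} and \eqref{eq:kappa} with $m=0$,
\[
 e^{-C\Lambda\tau}\Phi_{s_0}\leq\Theta_s^*\Phi_s\leq e^{C\Lambda\tau}\Phi_{s_0}\quad\text{on }\overline{B}_{1/2}.
\]
Each $\Phi_s$ is within $C\ep$ of $\delta$, so the bounds on $D\Theta_s$ follow when $\ep$ and $\Lambda\tau$ are small. Changing variables and using \eqref{eq:Y}, we get
\[
 \int_{B_{1/2}}|\Theta_s-\id|\leq\int_{s_0}^s\!\int_{B_{1/2}}|Y_\sigma\circ\Theta_\sigma|\,dx\,d\sigma\leq C(\Lambda\tau)^{1/2}.
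\]
Since $\Theta_s-\id$ is $3$-Lipschitz on $\overline{B}_{1/2}$, its supremum there is at most $C(\Lambda\tau)^{1/(2n+2)}$. This is at most $1/8$ for small $\tau$. By continuity, we may take $s_*=s_j$.
\end{proof}

Fix such a $\tau$. By \eqref{eq:key} and \eqref{eq:KL}, the metrics $\hat\Phi_s\defn\Theta_s^*\Phi_s$ satisfy
\[
 |\nabla^m\partial_s\hat\Phi_s|_{\hat\Phi_s}=|\nabla^m\kappa_s|_{\Phi_s}\circ\Theta_s\leq C_m(t_1-s)^{-m/2}\|\kappa_s\|_{C^m(B_1)}
\]
on $B_{1/2}$, where each covariant derivative is that of the indicated metric. The tensor $S=\partial_s\Gamma(\hat\Phi_s)$ is a contraction of $\nabla\partial_s\hat\Phi_s$. The components of $\partial^mS$ are linear in those of $S,\dots,\nabla^mS$, with coefficients polynomial in $\Gamma,\dots,\partial^{m-1}\Gamma$. At $s=s_0$ we have $|\partial^m\hat\Phi_{s_0}|\leq C_m\tau^{-m/2}$. Integrating in $s$ with the help of \eqref{eq:kappa}, we see by induction on $m$ that the metrics $\gamma^j\defn\hat\Phi_{s_j}$ obey \eqref{eq:local} on $B_{1/2}$, for each $m$ and all large $j$. A subsequence converges smoothly to a metric $\gamma$ which satisfies \eqref{eq:local}.

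It remains to identify $\gamma$. By Lemma \ref{lem:drift} and connectedness, $\Theta_{s_j}(B_{1/2})$ contains $B_{1/4}$. Thus $\varphi^j\defn\Theta_{s_j}^{-1}$ is a $2$-bi-Lipschitz map from $B_{1/4}$ into $\overline{B}_{3/8}$, and $(\varphi^j)^*\gamma^j=\Phi_{s_j}$. By Lemma \ref{lem:L2} and \eqref{eq:rj}, the metrics $h_{s_j}(t)$ are bounded in $W^{1,2}$, uniformly in $j$ and $t$. The equation $\partial_th=Lh+\partial h\ast\partial h$ then shows that $\Phi_{s_j}-G_{r_j}(s_j)\to0$ in distributions. By Rellich's theorem, $\Phi_{s_j}\to G(t_1)$ in $L^2$.

Finally, recall that a smooth local diffeomorphism $\varphi$ satisfies
\begin{equation}\label{eq:christoffel}
 \partial_a\partial_b\varphi^i=\Gamma^d_{ab}(\varphi^*\gamma)\,\partial_d\varphi^i-\bigl(\Gamma^i_{kl}(\gamma)\circ\varphi\bigr)\,\partial_a\varphi^k\partial_b\varphi^l .
\end{equation}
Applied to the maps $\varphi^j$, this identity bounds them in $W^{2,2}(B_{1/4})$. A subsequence converges, uniformly and in $W^{1,2}$, to a $2$-bi-Lipschitz map $\varphi\in W^{2,2}$, and $\varphi^*\gamma=G(t_1)=g(t_1)$ almost everywhere on $B_{1/4}$. This proves Theorem \ref{thm:local}.\qed

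\section{Proof of the analyticity}

The maps $\varphi_t$ of Theorem \ref{thm:local} depend on $t$ in an uncontrolled way. We will show that, when $Z=0$, any one of them serves for all times. We first record that the usual tensor calculus applies to them.

\begin{lemma}\label{lem:pullback}
Let $\varphi$ be a bi-Lipschitz $W^{2,2}$ map between open subsets of $\RR^n$, and $\gamma$ a smooth metric on the target. Then $\varphi^*\gamma\in W^{1,2}_{\mathrm{loc}}$, and \eqref{eq:christoffel} holds almost everywhere. Moreover, $\nabla\varphi^*V=\varphi^*\nabla V$ for every smooth tensor $V$, and $\Rc(\varphi^*\gamma)=\varphi^*\Rc(\gamma)$ in distributions.
\end{lemma}
\begin{proof}
The entries of $J=D\varphi$ and $J^{-1}$ belong to the algebra $L^\infty\cap W^{1,2}$, in which the product and chain rules hold. All but the last assertion follow as in the smooth case. In terms of matrix-valued one-forms, \eqref{eq:christoffel} says that
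\[
 \Gamma(\varphi^*\gamma)=J^{-1}dJ+J^{-1}\bigl(\varphi^*\Gamma(\gamma)\bigr)J .
\]
Mollifying the second factor shows that $d(J^{-1}dJ)=dJ^{-1}\wedge dJ$ in distributions. Also, $d$ commutes with pull-back by a Lipschitz map. The usual computation therefore shows that $d\Gamma+\Gamma\wedge\Gamma$ transforms as a tensor, and we take its trace.
\end{proof}

Inverses and compositions of bi-Lipschitz $W^{2,2}$ maps are of the same class. By repeated use of \eqref{eq:christoffel}, such a map is smooth if it is an isometry between smooth metrics.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $(x_*,t_*)\in U\times(0,T]$. After an affine change of coordinates, $g(x_*,t_*)=\delta$. After a parabolic rescaling, $g$ is defined on $B_4\times(0,1]$, with $|g-\delta|\leq\ep$ and $x_*=0$. We may arrange that $t_*$ corresponds to $3/4$ if $t_*<T$, and to $1$ if $t_*=T$. If the scale is small, these changes do not increase $f$, and they replace $\omega$ by $\min\{C'\omega,1\}$ for some constant $C'$. Thus Theorem \ref{thm:local} applies with $Z=0$.

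By Lemma \ref{lem:pullback}, for almost every $t\in(1/2,1)$ we have
\[
 \Rc(g(t))=\varphi_t^*\Rc(\gamma_t),\qquad\nabla\Rc(g(t))=\varphi_t^*\nabla\Rc(\gamma_t)
\]
on $B_{1/4}$, and these tensors are bounded uniformly in $t$. They are determined by $g$, so no measurable choice of $\varphi_t$ is needed. Since $\partial\Rc=\nabla\Rc+\Gamma\ast\Rc$, it follows that $\partial_tg=-2\Rc$ is bounded and belongs to $L^2_tW^{1,2}_x$.

Fix one of these times $t_0$. On $\Omega=\varphi_{t_0}(B_{1/4})$, put
\[
 \hat g(t)\defn(\varphi_{t_0}^{-1})^*g(t),\qquad\hat\varphi_t\defn\varphi_t\circ\varphi_{t_0}^{-1}.
\]
Then $\hat g(t_0)=\gamma_{t_0}$ is smooth. For almost every $t$, we have $\hat g(t)=\hat\varphi_t^*\gamma_t$ and
\[
 \partial_t\hat g=-2\hat\varphi_t^*\Rc(\gamma_t)=-2\Rc(\hat g).
\]
This derivative is again bounded and in $L^2_tW^{1,2}_x$. Hence $\hat g$ and $\partial\hat g$ are absolutely continuous in $t$ at almost every point of $\Omega$, and the usual variation formula holds:
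\begin{equation}\label{eq:dtGamma}
 \partial_t\Gamma(\hat g)=S(\hat g)=\hat\varphi_t^*S(\gamma_t),\qquad S^k_{ij}(g)\defn-g^{kl}(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij}).
\end{equation}
Integrating from $t_0$, we see that $\Gamma(\hat g)$ is bounded. Suppose that it is bounded in $W^{m,\infty}(\Omega)$, uniformly in $t$. By \eqref{eq:christoffel} and \eqref{eq:local}, the maps $\hat\varphi_t$ are then uniformly bounded in $W^{m+2,\infty}$. So $\hat\varphi_t^*S(\gamma_t)$ is uniformly bounded in $W^{m+1,\infty}$, and, by \eqref{eq:dtGamma}, the same is true of $\Gamma(\hat g)$. Thus all spatial derivatives of $\hat g$ are bounded, and the equation shows that $\hat g$ is smooth on $\Omega\times(1/2,1]$.

We have found a chart about $x_*$ in which $g$ is a smooth solution for all times near $t_*$. Two such charts are smoothly compatible whenever their time intervals meet, since the transition map is an isometry. As $(0,T]$ is connected, all of these charts belong to one smooth structure on $U$, in which $g$ is smooth on $U\times(0,T]$. We use this structure from now on.

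We recall Kotschwar's estimate \cite[Theorem 1.4]{K2}. Suppose that a smooth solution is defined for $0\leq t\leq T'$ near the compact closure of $B_{g(0)}(x,3\rho)$, and that $|\Rm|\leq M_0$ there. Then
\[
 t^{m/2}|\nabla^m\Rm|\leq CN^{m/2}(m+1)!\quad\text{on }B_{g(0)}(x,\rho)\times[0,\tau']
\]
for all $m$, where $C$, $N$, and $\tau'>0$ depend only on $n$, $\rho$, $T'$, and $M_0$. In particular, as shown there, $g(T)$ is real-analytic in its normal coordinates. These coordinates form an analytic atlas, and we claim that every $g(t)$ is analytic in it.

Let $B$ be a small closed ball in such a chart, and let $0<t'<T$. Applying the estimate from varying initial times, we find $C_0$ and $N$ such that the components of $S_m\defn\nabla^mS(g)$ are bounded by $C_0N^mm!$ on $B\times[t',T]$. For a finite family $u$ of functions on $B$, let $[u]$ be the formal series $\sum_ju_jz^j/j!$, where $u_j$ is the supremum of the absolute values of the partial derivatives of order $j$ of its members. Write $\ll$ for comparison of coefficients. Since $S_m$ has $m+3$ indices,
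\[
 [S_m]'\ll[S_{m+1}]+n(m+3)[\Gamma][S_m].
\]
Put $\alpha=n\int_0^z[\Gamma]$, $\beta=\int_0^ze^\alpha$, and $\vartheta(y)=C_0/(1-Ny)$. The series $e^{(m+3)\alpha}\vartheta^{(m)}(\beta)$ satisfy the same recursion with equality, and have constant terms $C_0N^mm!$. By induction on the order of the coefficient,
\[
 [S]\ll e^{3\alpha}\vartheta(\beta).
\]
Let $p_j(t)$ be the value, at a small $z>0$, of the partial sum of order $j$ of $[\Gamma(t)]$. The coefficients of $e^{3\alpha}\vartheta(\beta)$ up to order $j$ involve only those of $[\Gamma]$ up to order $j$. Since $\partial_t\Gamma=S$, it follows that
\[
 p_j(t)\leq p_j(T)+\int_t^Te^{3nzp_j(s)}\vartheta\bigl(ze^{nzp_j(s)}\bigr)\,ds,
\]
as long as the argument of $\vartheta$ stays below $1/N$. As $g(T)$ is analytic, $p_j(T)\leq C_1$ for all $j$ and all small $z$. Choose $z$ so small that the integrand is defined, and at most $2C_0$, whenever $p_j\leq C_1+3C_0T$. By continuity, $p_j\leq C_1+2C_0T$ on $[t',T]$ for every $j$. Thus $\Gamma(t)$ is analytic in the interior of $B$. So is $g(t)$, because $[g]'\ll2n[\Gamma][g]$.
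\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
At the given time, the identity is an isometry between the two smooth metrics furnished by Theorem \ref{thm:main}. The two smooth structures therefore coincide. Smooth solutions on a closed manifold are unique both forward \cite{H} and backward \cite{K1} in time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:soliton}]
For small $t$, the metrics $(1+2\lambda t)g$ satisfy the equation of Theorem \ref{thm:local} with $Z=-2X/(1+2\lambda t)$. After normalizing as above, we obtain near each point a bi-Lipschitz $W^{2,2}$ chart in which $g$ is smooth. In particular, $\Rc(g)$ is locally bounded. By mollification, the soliton equation implies
\[
 2\int g(X,\operatorname{div}\sigma)\,dV_g=\int(\Rc+\lambda g)(\sigma)\,dV_g
\]
for all compactly supported symmetric contravariant tensors $\sigma\in L^\infty\cap W^{1,2}$. By Lemma \ref{lem:pullback}, this identity persists in the new chart. There $\Lie_Xg$ is smooth, and the Killing operator is overdetermined elliptic, so $X$ is smooth. For a smooth soliton, $g$ and $X$ are analytic in normal coordinates by \cite[Corollary 1.3]{K2} and the remark following it.
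\end{proof}

\end{document}
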